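\documentclass[10pt,a4paper]{amsart}

\usepackage[tmargin=2.4cm,bmargin=3cm,lmargin=2.2cm,rmargin=2.2cm]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{esint}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\dx}{\,dx}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\id}{Id}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

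\title[Matrix-Valued Weights of Unbounded Condition Number]{Calder\'on-Zygmund Estimates for Quasilinear Elliptic Equations with Measure Data and Matrix-Valued Weights of Unbounded Condition Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove local Calder\'on-Zygmund estimates for $p$-Laplace type equations with a degenerate matrix-valued weight $\M$, for measure data and for data in divergence form, with no bound on the condition number of $\M$. The hypothesis is that $\M$ has mean oscillation less than $\kappa(n,p)/q$ on the ellipsoids whose shape agrees with $\M$. This covers weights of Grushin type and linearized Monge-Amp\`ere operators. The usual log-BMO condition on balls is not a substitute: we construct a weight with $\log\M\in\mathrm{VMO}$ for which the estimate fails for every $q>p$. If the condition number is at most $\Lambda$, an oscillation on balls of order $1/(q\log\Lambda)$ is admissible, and this order is optimal for $n\ge3$.
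\end{abstract}

\maketitle \sloppy

\section{Introduction}

We investigate quasilinear elliptic equations whose weight may degenerate at different rates in different directions. Let $\Omega\subset\R^n$ be open, $n\ge2$ and $1<p<\infty$. Let $\M$ be a measurable map from $\Omega$ to the set $\mathcal P$ of symmetric positive definite $n\times n$ matrices, and put
$$
\cA(x,\xi)=|\M(x)\xi|^{p-2}\M^2(x)\xi,\qquad \omega(x)=(\det\M(x))^{1/n}.
$$
The equations under consideration are
\begin{align}
-\dv\cA(x,Du)&=-\dv\cA(x,G)&&\text{in }\Omega,\label{eq.G}\\
-\dv\cA(x,Du)&=\mu&&\text{in }\Omega,\label{eq.mu}
\end{align}
where $G$ is a vector field and $\mu$ is a finite Radon measure.

For $\M=\id$, the transfer of integrability from $G$ to $Du$ goes back to Iwaniec \cite{I}. Solutions to \eqref{eq.mu} were constructed by Boccardo and Gallou\"et \cite{BG}. Their gradients were estimated by Mingione \cite{Mi} and Phuc \cite{P} through the fractional maximal function $\mathcal M_1(\mu)(x)=\sup_{r>0}r|\mu|(B_r(x))/|B_r|$.

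For degenerate weights, H\"older continuity is due to Fabes, Kenig and Serapioni \cite{FKS}, and gradient estimates for linear equations were obtained in \cite{CMP}. Balci, Diening, Giova and Passarelli di Napoli \cite{BDGPN} proved that $\M G\in L^q_{\rm loc}$ implies $\M Du\in L^q_{\rm loc}$, $q\ge p$, under the two hypotheses
\begin{equation}\label{cond}
|\M(x)|\,|\M^{-1}(x)|\le\Lambda\quad\text{a.e.}
\end{equation}
and
\begin{equation}\label{logbmo}
[\log\M]_{\rm BMO}\le\frac{\kappa(n,p,\Lambda)}{q}.
\end{equation}
Their theorem has been carried up to the boundary \cite{BBDL} and to nonstandard growth \cite{BK,TBN}. Byun, Li and Youn \cite{BLY} recently obtained its counterpart for \eqref{eq.mu}. All of these works assume \eqref{cond}. This condition makes $\M$ a scalar multiple of a uniformly elliptic matrix, so it excludes even the weight $\diag(1,|x_1|^\eps)$.

Much less is known without \eqref{cond}. High integrability of $\M$ and $\M^{-1}$ gives local boundedness \cite{T,BS}, but not continuity \cite{Z,G}. For matrix Muckenhoupt weights there is partial regularity \cite{CMR}. Full regularity theories are available when a geometry suited to the operator is known in advance, as for the diagonal operators of Franchi and Lanconelli \cite{FL} and the linearized Monge-Amp\`ere operator of Caffarelli and Guti\'errez \cite{CG}.

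In this paper we remove \eqref{cond}. We show that \eqref{logbmo} is then insufficient, and we replace it by a condition that is invariant under affine changes of variables. We equip $\mathcal P$ with the distance of Thompson type
$$
\dd(\A,\mathbb B)=\sup_{\xi\ne0}\left|\log\frac{|\A\xi|}{|\mathbb B\xi|}\right|,
\qquad\text{and set}\qquad
\osc(\M;E)=\inf_{\A\in\mathcal P}\fint_E\dd(\M(x),\A)\dx .
$$
For diagonal matrices $\dd(\A,\mathbb B)=|\log\A-\log\mathbb B|$. An ellipsoid is a set $E=x_0+\bS B_1$ with $\bS\in\mathcal P$. We write $r(E)=(\det\bS)^{1/n}$ and $tE=x_0+t\,\bS B_1$.

\begin{defi}
An ellipsoid $E=x_0+\bS B_1\subset\Omega$ is adapted if $\fint_E\dd(\M,t\,\bS)\dx\le1$ for some $t>0$. We set
$$
[\M]_{E_0}=\sup_{\substack{E\subset E_0\\E\text{ adapted}}}\osc(\M;E),\qquad
\mathcal M_1^{\M}(\mu)(x)=\sup_{\substack{E\ni x\\E\text{ adapted}}}\frac{r(E)\,|\mu|(E)}{|E|}.
$$
\end{defi}

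\begin{defi}\label{defi.sol}
A weak solution to \eqref{eq.G} with $\M G\in L^p_{\rm loc}$, or to \eqref{eq.mu} with $\mu\in L^\infty$, is a distributional solution $u\in W^{1,1}_{\rm loc}$ with $\M Du\in L^p_{\rm loc}$. A distributional solution $u\in W^{1,1}_{\rm loc}$ to \eqref{eq.mu} is a SOLA if there are weak solutions $u_j$ with data $\mu_j\in L^\infty$, $\mu_j\rightharpoonup\mu$, such that
$$
\omega^{\frac1{p-1}}\M Du_j\to\omega^{\frac1{p-1}}\M Du\ \text{ in }L^1_{\rm loc}
\quad\text{and}\quad
\limsup_{j\to\infty}|\mu_j|(K)\le|\mu|(K)\ \text{ for all compact }K\subset\Omega.
$$
\end{defi}

The solutions of \cite{BLY} are SOLA in this sense. Existence in the present setting is discussed in Remark~\ref{rem.exist}. Our two main estimates are as follows.

\begin{theo}\label{theo.G}
Let $1<p<q<\infty$. There is $\kappa=\kappa(n,p)>0$ with the following property. If $E_0\Subset\Omega$ is adapted and $[\M]_{E_0}<\kappa/q$, then every weak solution to \eqref{eq.G} satisfies
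$$
\fint_{\frac12E_0}|\M Du|^q\dx\le c\left(\fint_{E_0}|\M Du|^p\dx\right)^{\frac qp}+c\fint_{E_0}|\M G|^q\dx,
$$
where $c=c(n,p,q)$.
\end{theo}

\begin{theo}\label{theo.mu}
Let $p>2-\frac1n$ and $1<q<\infty$. There is $\kappa=\kappa(n,p)>0$ with the following property. If $E_0\Subset\Omega$ is adapted and $[\M]_{E_0}<\kappa/q$, then every SOLA to \eqref{eq.mu} satisfies
$$
\fint_{\frac12E_0}\bigl(\omega^{\frac1{p-1}}|\M Du|\bigr)^q\dx\le c\left(\fint_{E_0}\omega^{\frac1{p-1}}|\M Du|\dx\right)^{q}+c\fint_{E_0}\mathcal M^{\M}_1(\mu)^{\frac q{p-1}}\dx,
$$
where $c=c(n,p,q)$.
\end{theo}

No metric, doubling property or weighted Poincar\'e inequality is assumed. The hypothesis can be verified for three rather different classes of weights.

\begin{coro}\label{coro}
There is $\kappa'=\kappa'(n,p)>0$ such that, in each of the following cases, every point of $\Omega$ is the center of an adapted ellipsoid $E_0\Subset\Omega$ with $[\M]_{E_0}<\kappa/q$.
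\begin{enumerate}[(a)]
\item $\osc(\M;E)<\kappa'/q$ for all ellipsoids $E\subset\Omega$. This holds for
$$\M^2=\sum_{j=1}^J|P_j|^{2\eps_j}\A_j\quad\text{with}\quad\sum_{j=1}^J|\eps_j|\le\frac{c(n,p,m)}q,$$
where the $P_j$ are nonzero polynomials of degree at most $m$, and the $\A_j$ are constant positive semidefinite matrices with $\sum_j\A_j\in\mathcal P$.
\item $\M^2=\cof D^2\phi$, where $\phi$ is a strictly convex Alexandrov solution of $\det D^2\phi=f$ and $f$ is positive and continuous. Here $q$ is arbitrary.
\item \eqref{cond} holds, and $\osc(\M;B)<\dfrac{\kappa'}{q\log(e\Lambda)}$ for all balls $B\subset\Omega$ of radius at most $R_0$.
\end{enumerate}
In case (c), Theorems~\ref{theo.G} and~\ref{theo.mu} also hold with $B_R$, $B_{2R}$, $|\M|$, $\mathcal M_1$ in place of $\frac12E_0$, $E_0$, $\omega$, $\mathcal M_1^{\M}$, whenever $B_{2R}\Subset\Omega$ and $R\le R_0$. The constant $c$ then depends also on $\Lambda$.
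\end{coro}

Under \eqref{cond} one has $\osc(\M;B)\le\Lambda[\log\M]_{\rm BMO}$. Hence case (c) recovers the integrability results of \cite{BDGPN} and \cite{BLY}, together with their linear dependence on $1/q$. Case (b) with $p=2$ says that finite energy solutions to $\dv(\cof D^2\phi\,Du)=\dv F$ satisfy
$$
(D^2\phi)^{\frac12}F\in L^q_{\rm loc}\quad\Longrightarrow\quad(D^2\phi)^{-\frac12}Du\in L^q_{\rm loc}\qquad\text{for all }2<q<\infty.
$$
Sobolev estimates for this operator with a right-hand side in Lebesgue spaces are in \cite{GN,LN}.

Our last result shows that balls cannot replace adapted ellipsoids, and that the threshold in (c) has the right order in both $q$ and $\Lambda$.

\begin{theo}\label{theo.ex}
Let $1<p<\infty$.
\begin{enumerate}[(a)]
\item Let $n\ge2$ and $\delta>0$. There is a diagonal weight on $\R^n$ with $\log\M\in\mathrm{VMO}$ and $[\log\M]_{\rm BMO}\le\delta$ such that, for every $q>p$, some weak solution to \eqref{eq.G} has $\M G\in L^q$ and $\M Du\notin L^q_{\rm loc}$.
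\item Let $n\ge3$, $q\ge q_0(n,p)$ and $\Lambda\ge\Lambda_0(n,p)$. There is a weight on $\R^n$ satisfying \eqref{cond}, with $\M,\M^{-1}\in L^\infty$ and
$$[\log\M]_{\rm BMO}+\sup_B\osc(\M;B)\le\frac{c(n,p)}{q\log\Lambda},$$
for which $\dv\cA(x,Du)=0$ has a weak solution with $\M Du\notin L^q_{\rm loc}$.
\end{enumerate}
\end{theo}

We do not know whether the factor $\log\Lambda$ is needed in (b) when $n=2$.

The main step of the proof is to generate a geometry from the weight. The mean value of $\M$ on one ellipsoid determines the shape of the next smaller one. Along this descent the eccentricity may become unbounded, but neighboring ellipsoids of the same size stay comparable, because the errors do not add up. The resulting family plays the role of the sections in \cite{CG} and is akin to the ellipsoid covers of \cite{DDP}. On it we use the comparison and exit time methods of \cite{CP,AM}. The idea of deriving the linear dependence on $1/q$ from an excess decay estimate is taken from \cite{BDGPN}. The example in Theorem~\ref{theo.ex}(b) is built around that of Meyers \cite{Me}.

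Section~2 contains preliminary material. In Section~3 we construct the family of ellipsoids. Section~4 is devoted to reverse H\"older inequalities and comparison estimates, and Section~5 to the proofs of Theorems~\ref{theo.G} and~\ref{theo.mu}. Corollary~\ref{coro} and Theorem~\ref{theo.ex} are proved in Sections~6 and~7.

\section{Preliminaries}

Unless otherwise stated, $c$ is a positive constant depending only on $n$ and $p$. We use the spectral norm for matrices, and write $\hat\A=(\det\A)^{-1/n}\A$. The \emph{shape} of $x_0+\bS B_1$ is $\hat\bS$. If $\dd(\A,\mathbb B)\le t$, then
\begin{equation}\label{d.prop}
\A B_1\subset e^t\,\mathbb BB_1,\qquad|\log\det\A-\log\det\mathbb B|\le nt,\qquad\dd(\hat\A,\hat{\mathbb B})\le2t.
\end{equation}

Under a change of variables $x=x_0+Ty$, the equations keep their form, with
$$
\tilde\M=(T^{-1}\M^2T^{-\top})^{1/2},\qquad\tilde G=T^\top G,\qquad\tilde\mu(U)=|\det T|^{-1}\mu(x_0+TU).
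$$
The matrix $\bS$ of an ellipsoid transforms in the same way as $\M$. The distance $\dd$, the class of adapted ellipsoids and the function $|\M Du|$ are unchanged. The functions $\omega$ and $\mathcal M_1^{\M}(\mu)$ are both multiplied by $|\det T|^{-1/n}$. We may also replace $(\M,\mu)$ by $(t\M,t^p\mu)$. The estimates in Theorems~\ref{theo.G} and~\ref{theo.mu} are invariant under both operations.

Let $V(\xi)=|\xi|^{(p-2)/2}\xi$. For $a,b\in\R^n$ it is well known that
\begin{equation}\label{mono}
(|a|^{p-2}a-|b|^{p-2}b)\cdot(a-b)\simeq|V(a)-V(b)|^2\simeq(|a|+|b|)^{p-2}|a-b|^2.
\end{equation}
Write $W=|V(a)-V(b)|^{2/p}$. Then $W^p\simeq|a|^{p-2}|a-b|^2$ if $|a-b|\le|a|$, and $W\simeq|a-b|$ otherwise. Treating these cases separately, we find for $\varrho\ge0$ and $\eps>0$ that
\begin{align}
|a-b|&\le cW+c\chi_{\{p<2\}}W^{\frac p2}|a|^{\frac{2-p}2},\label{mono.1}\\
\varrho|a|^{p-1}|a-b|&\le\eps W^p+c_\eps\varrho^2(1+\varrho)^{p'}|a|^p.\label{mono.2}
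\end{align}
For \eqref{mono.2} in the second case, note that the left-hand side is at most $\eps W^p$ unless $\varrho\ge\eps/c$.

\begin{lem}[{\cite[Theorem 6.4]{DSV}}]\label{lem.decay}
There are $c_0,\alpha>0$, depending on $n$ and $p$, such that every $p$-harmonic function $h\in W^{1,p}(B_R)$ satisfies, for $0<r\le R$,
$$
\inf_{z\in\R^n}\left(\fint_{B_r}|V(Dh)-z|^2\dx\right)^{\frac12}\le c_0\left(\frac rR\right)^\alpha\inf_{z\in\R^n}\left(\fint_{B_R}|V(Dh)-z|^2\dx\right)^{\frac12}.
$$
\end{lem}

We fix once and for all $\rho=\rho(n,p)\in(0,10^{-5}]$ such that
\begin{equation}\label{rho}
2^nc_0(2\rho)^\alpha\le\tfrac12 .
\end{equation}

\begin{lem}[{\cite[Lemma 4.3]{HL}}]\label{lem.iter}
Let $I\ge0$ be bounded on $[s_1,s_2]$, and suppose that $I(t_1)\le\frac12I(t_2)+C_1(t_2-t_1)^{-\beta}+C_2$ whenever $s_1\le t_1<t_2\le s_2$. Then $I(s_1)\le c(\beta)\bigl(C_1(s_2-s_1)^{-\beta}+C_2\bigr)$.
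\end{lem}

For a function $g\ge0$ we use the notation
$$\phi_g(t,\lambda)=\int_{B_t\cap\{g>\lambda\}}g\dx.$$

\begin{lem}\label{lem.level}
Let $0\le g\in L^1(B_{s_2})$, $q>1$, $T\ge1$ and $aT^{q-1}\le\frac12$. Let $\Gamma\ge0$ be measurable, and suppose that
$$
\phi_g(t_1,\lambda)\le a\,\phi_g(t_2,\lambda/T)+\Gamma(\lambda)
$$
whenever $s_1\le t_1<t_2\le s_2$ and $\lambda\ge A(t_2-t_1)^{-2n}\|g\|_{L^1(B_{s_2})}$. Then, with $c=c(n,q,A)$,
$$
\int_{B_{s_1}}g^q\dx\le\frac{c\,\|g\|_{L^1(B_{s_2})}^q}{(s_2-s_1)^{2n(q-1)}}+c\int_0^\infty\lambda^{q-2}\Gamma(\lambda)\,d\lambda.
$$
\end{lem}

\begin{proof}
For $k>0$ let $I(t)=\int_{B_t}g\min\{g,k\}^{q-1}\dx=(q-1)\int_0^k\lambda^{q-2}\phi_g(t,\lambda)\,d\lambda$. We use the hypothesis for large $\lambda$ and $\phi_g\le\|g\|_{L^1(B_{s_2})}$ for the remaining $\lambda$. This gives
$$
I(t_1)\le aT^{q-1}I(t_2)+\frac{A^{q-1}\|g\|_{L^1(B_{s_2})}^q}{(t_2-t_1)^{2n(q-1)}}+(q-1)\int_0^\infty\lambda^{q-2}\Gamma\,d\lambda .
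$$
Apply Lemma~\ref{lem.iter} and let $k\to\infty$.
\end{proof}

\section{The geometry generated by the weight}

In Sections~3--5 we assume that $E_0$ is adapted and that
$$[\M]_{E_0}<\delta\le\delta_0(n,p),$$
where $\delta_0$ will be decreased finitely many times. All ellipsoids are contained in $E_0$. For each adapted $E$ we fix $\M_E\in\mathcal P$ with
\begin{equation}\label{ME}
\fint_E\dd(\M,\M_E)\dx\le\delta.
\end{equation}
By Section~2, any given adapted $E$ can be \emph{normalized}, so that $E=B_1$ and $\det\M_E=1$. In that case $\dd(\M_E,t\id)\le2$ for some $t>0$, and therefore $\dd(\M_E,\id)\le4$.

\subsection{Construction of the ellipsoids}
Let $E=B_1$ be normalized. For $x\in B_{7/8}$ we define recursively
$$
\M_0(x)=\M_E,\qquad E_k(x)=x+\rho^k\,\hat\M_{k-1}(x)B_1,\qquad\M_k(x)=\M_{E_k(x)}\qquad(k\ge1).
$$
Thus $|E_k(x)|=\rho^{nk}|B_1|$. The next lemma shows in particular that the definition makes sense.

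\begin{lem}\label{lem.family}
Let $x,y\in B_{7/8}$ and $k\ge1$.
\begin{enumerate}[(a)]
\item For $1\le t\le64$, the ellipsoid $tE_k(x)$ is adapted and $\dd(\M_{tE_k(x)},\M_{k-1}(x))\le c\delta$.
\item $64E_1(x)\subset B_1$ and $E_{k+1}(x)\subset2\rho E_k(x)$. Hence $E_k(x)\subset B_{e^4(2\rho)^k}(x)$.
\item If $64E_k(x)$ meets $64E_k(y)$, then the distance between the shapes of $E_k(x)$ and $E_k(y)$ is at most $\log\frac32$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E''$ be adapted, and let $E'\subset E''$ have shape $\hat\M_{E''}$ and measure at least $\rho^n|E''|$. By \eqref{ME},
$$\fint_{E'}\dd(\M,\M_{E''})\dx\le\rho^{-n}\delta\le1 .$$
So $E'$ is adapted and $\dd(\M_{E'},\M_{E''})\le(\rho^{-n}+1)\delta$. Since $64e^4\rho<\frac18$, we have $64E_1(x)\subset B_1$, and this observation gives (a) for $k=1$. If (a) holds for $k$, the shapes $\hat\M_{k-1}(x)$ and $\hat\M_k(x)$ are at distance at most $c\delta\le\log2$. Hence $E_{k+1}(x)\subset2\rho E_k(x)$, and the observation gives (a) for $k+1$. This proves (a) and (b).

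For $k=1$ the two shapes in (c) coincide. Suppose that (c) holds for $k$ and that $64E_{k+1}(x)$ meets $64E_{k+1}(y)$. By (b), $128\rho E_k(x)$ meets $128\rho E_k(y)$. The induction hypothesis and \eqref{d.prop} give $y\in320\rho E_k(x)$, and then $\frac12E_k(y)\subset E_k(x)$. Averaging over $\frac12E_k(y)$ and using \eqref{ME} twice, we obtain
$$\dd(\M_k(x),\M_k(y))\le2^{n+1}\delta .$$
This bound does not depend on $k$, and it proves (c) for $k+1$ when $\delta_0$ is small.
\end{proof}

It follows from (b) and (c) that
\begin{equation}\label{engulf}
j\ge k,\quad 2E_j(y)\cap2E_k(x)\ne\emptyset\quad\Longrightarrow\quad2E_j(y)\subset8E_k(x).
\end{equation}
Given any collection of ellipsoids $E_k(x)$, we can therefore select members $P_i$, in order of increasing $k$, such that the $2P_i$ are disjoint and the $8P_i$ cover the whole collection. We call this the \emph{Vitali selection}. It yields
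\begin{equation}\label{weak11}
\left|\bigcup\Bigl\{E_k(x):\fint_{E_k(x)}|g|\,dy>\lambda\Bigr\}\right|\le\frac{8^n}\lambda\int|g|\,dy.
\end{equation}
Since the diameters tend to zero, \eqref{weak11} and approximation by continuous functions show that $\fint_{E_k(x)}g\,dy\to g(x)$ for a.e. $x$ when $g\in L^1$. This argument uses only outer measure, so no measurability of $x\mapsto E_k(x)$ is needed.

\begin{lem}\label{lem.exit}
Let $\frac12\le t_1<t_2\le\frac34$ and $0\le g\in L^1(B_{t_2})$. There is $c_*=c_*(n,p)$ such that, for
$$\lambda\ge\lambda_0:=c_*(t_2-t_1)^{-2n}\|g\|_{L^1(B_{t_2})},$$
one can find an integer $k_0\ge1$ and ellipsoids $P_i=E_{k_i}(x_i)$, $k_i>k_0$, with the following properties. The $2P_i$ are disjoint, the $8P_i$ cover almost all of $B_{t_1}\cap\{g>\lambda\}$, and $E_{k_0}(x_i)\subset B_{t_2}$. Moreover,
\begin{equation}\label{exit}
\fint_{P_i}g\dx>\lambda,\qquad\fint_{E_{k_0}(x_i)}g\dx\le\lambda_0,\qquad\fint_{E_k(x_i)}g\dx\le\lambda\quad\text{for }k_0\le k<k_i .
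\end{equation}
In particular $P_i^*:=E_{k_i-1}(x_i)$ contains $64P_i$, and $\fint_{tP_i}g\dx\le c\lambda$ for $1\le t\le64$.
\end{lem}

\begin{proof}
Let $k_0$ be the least integer with $e^4(2\rho)^{k_0}\le t_2-t_1$. For $x\in B_{t_1}$ we have $E_{k_0}(x)\subset B_{t_2}$. Since $\rho^{k_0}\ge(2\rho)^{2k_0}\ge c(t_2-t_1)^2$, the average of $g$ on $E_{k_0}(x)$ is at most $\lambda_0$. For a.e. $x\in B_{t_1}\cap\{g>\lambda\}$ there is a first $k>k_0$ for which the average on $E_k(x)$ exceeds $\lambda$. Apply the Vitali selection to these ellipsoids.
\end{proof}

\subsection{Integrability of the weight and test functions}

\begin{lem}\label{lem.JN}
Every adapted ellipsoid $E$ satisfies
$$
\fint_{\frac78E}\exp\left(\frac{\dd(\M,\M_E)}{c\delta}\right)dx\le c.
$$
\end{lem}

\begin{proof}
Let $F(s)$ be the supremum of $|\frac78E\cap\{\dd(\M,\M_E)>s\}|/|E|$ over all adapted $E$. Normalize one such $E$, and put $g=\dd(\M,\M_E)$ and $\lambda=\rho^{-n}\delta$. The average of $g$ on $E_1(x)$ is at most $\lambda$. Stop at the first $k\ge2$ for which the average on $E_k(x)$ exceeds $\lambda$, and make the Vitali selection. The $8P_i$ cover almost all of $B_{7/8}\cap\{g>\lambda\}$, and $\sum_i|P_i|\le\rho^n|B_1|$.

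The average of $g$ on the predecessor $P_i^*$ is at most $\lambda$, so $\dd(\M_{P_i^*},\M_E)\le\lambda+\delta$. By Lemma~\ref{lem.family}(a), $\dd(\M_{16P_i},\M_E)\le c_1\delta$ for some $c_1\ge\rho^{-n}$. Hence, for $s\ge0$,
$$
|B_{7/8}\cap\{g>s+c_1\delta\}|\le F(s)\sum_i|16P_i|\le\tfrac12F(s)|B_1|.
$$
Thus $F(s+c_1\delta)\le\frac12F(s)$, and the lemma follows.
\end{proof}

Consequently, if $E=B_1$ is normalized, then $\M^{\pm1}$ and $\omega^{\pm1}$ are bounded by $c$ in $L^t(B_{7/8})$ for $1\le t\le1/(c\delta)$. We will use this with H\"older's inequality to reduce matters to unweighted Sobolev inequalities.

\begin{lem}\label{lem.density}
Let $E=B_1$ be normalized. Let $\varphi\in W^{1,1}(\R^n)$ vanish outside $B_{3/4}$, with $\M D\varphi\in L^p$. Then there are $\varphi_k\in C_c^\infty(B_{7/8})$ such that $\varphi_k\to\varphi$ in $L^1$ and $\M D\varphi_k\rightharpoonup\M D\varphi$ in $L^p$. In particular, $\varphi$ is an admissible test function for every weak solution in $E$.
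\end{lem}

\begin{proof}
For large $k$, apply the Vitali selection to all $E_k(x)$, $x\in B_{7/8}$. We obtain $P_i=x_i+\bS_iB_1$, where $\bS_i$ is a multiple of $\M_{k-1}(x_i)$. By Lemma~\ref{lem.family}(c), the $40P_i$ have bounded overlap, and there is a smooth partition of unity $\{\psi_i\}$ on $B_{7/8}$, subordinate to $\{16P_i\}$, with $|\bS_iD\psi_i|\le c$. Put $\varphi_k=\sum_i\psi_i\fint_{P_i}\varphi\dx$. Then $\varphi_k\in C_c^\infty(B_{7/8})$ and $\varphi_k\to\varphi$ in $L^1$.

If $16P_j$ meets $8P_i$, then $P_j\subset40P_i$. So Poincar\'e's inequality gives $|\bS_iD\varphi_k|\le c\fint_{40P_i}|\bS_iD\varphi|\dx$ on $8P_i$. By H\"older's inequality and Lemma~\ref{lem.JN} for $E_{k-1}(x_i)$,
$$\int_{8P_i}|\M D\varphi_k|^p\dx\le c\int_{40P_i}|\M D\varphi|^p\dx.$$
Hence $\M D\varphi_k$ is bounded in $L^p$. As $\M^{-1}\in L^{p'}(B_{7/8})$, its weak limit is $\M D\varphi$.
\end{proof}

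For an open set $U\subset\frac34E$, let $W_0(U)=\{\varphi\in W^{1,1}_0(U):\M D\varphi\in L^p(U)\}$. With the norm $\|\M D\varphi\|_{L^p}$ this is a reflexive Banach space. Given $u$ with $\M Du\in L^p(U)$, we call the minimizer $v$ of $\int_U|\M Dv|^p\dx$ in $u+W_0(U)$ the \emph{replacement} of $u$ in $U$. It is a weak solution to
\begin{equation}\label{hom}
\dv\cA(x,Dv)=0
\end{equation}
in $U$, and all functions in $W_0(U)$ are admissible test functions for it.

\section{Reverse H\"older inequalities and comparison estimates}

\subsection{Reverse H\"older inequalities}
In this subsection $E$ is adapted, $v$ is a weak solution to \eqref{hom} in $E$, and $g=|\M Dv|^p$.

\begin{lem}\label{lem.gehring}
There is $\sigma=\sigma(n,p)>0$ such that
$$\left(\fint_{\frac12E}g^{1+\sigma}\dx\right)^{\frac1{1+\sigma}}\le c\fint_{\frac34E}g\dx.$$
\end{lem}

\begin{proof}
Normalize $E$, and let $P_i$ be as in Lemma~\ref{lem.exit}. Choose $\vartheta\in(0,1)$ and exponents $1\le p_1<\vartheta p<p<p_2$ such that $W^{1,p_1}$ embeds in $L^{p_2}$ on balls. Temporarily normalize $4P_i$. Test \eqref{hom} with $\eta^p(v-\bar v)$, where $\eta$ is a cutoff function between $P_i$ and $2P_i$ and $\bar v$ is the mean of $v$ on $2P_i$. With norms taken on $2P_i$, Lemma~\ref{lem.JN} gives
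$$
\|\M Dv\|_{L^p(P_i)}\le c\bigl\||\M|(v-\bar v)\bigr\|_{p}\le c\|v-\bar v\|_{p_2}\le c\|Dv\|_{p_1}\le c\|\M Dv\|_{\vartheta p}.
$$
Thus $\lambda<\fint_{P_i}g\dx\le c(\fint_{2P_i}g^\vartheta\dx)^{1/\vartheta}$, which implies $\lambda^\vartheta|P_i|\le c\int_{2P_i\cap\{g>\lambda/c\}}g^\vartheta\dx$. Since $\int_{8P_i}g\dx\le c\lambda|P_i|$, summation yields
$$
\phi_g(t_1,\lambda)\le c\lambda^{1-\vartheta}\int_{B_{t_2}\cap\{g>\lambda/c\}}g^\vartheta\dx\qquad\text{for }\lambda\ge\lambda_0 .
$$
Add these inequalities at the levels $2^{-j}\lambda$, $j=1,\dots,J$, and sum the geometric series under the integral. We get
$$J\phi_g(t_1,\lambda)\le c\,\phi_g(t_2,2^{-J}\lambda/c)\qquad\text{for }\lambda\ge2^J\lambda_0.$$
Take $J\ge4c$, then $\sigma$ with $(2^Jc)^\sigma\le2$, and apply Lemma~\ref{lem.level}.
\end{proof}

\begin{prop}\label{prop.RH}
There is $\kappa_1=\kappa_1(n,p)>0$ such that, if $Q>p$ and $[\M]_{E_0}<\kappa_1/Q$, then
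$$
\left(\fint_{\frac12E}|\M Dv|^Q\dx\right)^{\frac1Q}\le c(n,p,Q)\left(\fint_{\frac34E}|\M Dv|^{\frac12}\dx\right)^2 .
$$
\end{prop}

\begin{proof}
We take $\delta=\kappa_1/Q$ and normalize $E$.

\medskip
\noindent\textbf{Step 1: Excess decay.}
Fix $x$, and write $E_k=E_k(x)$ and $\M_k=\M_k(x)$. For $E_k\subset B_{3/4}$ define
$$
N_k=\left(\fint_{E_k}g\,dy\right)^{\frac12},\qquad\Phi_k=\inf_{z\in\R^n}\left(\fint_{\frac12E_k}|V(\M_kDv)-z|^2\,dy\right)^{\frac12}.
$$
We claim that $\Phi_k\le cN_k$, that
\begin{equation}\label{excess}
\Phi_{k+1}\le\tfrac12\Phi_k+c\delta N_k,
\end{equation}
and that there is a number $m_k\ge0$ with
\begin{equation}\label{scalar}
\fint_{\frac12E_k}|\sqrt g-m_k|^2\,dy\le c\Phi_k^2+c\delta^2N_k^2 .
\end{equation}

A linear change of variables only rotates $\M_kDv$, so it preserves these statements. We may thus assume that $x=0$, $\M_k=\id$ and $|E_k|=|B_1|$. Then $E_{k+1}=B_\rho$ and $B_{1/4}\subset\frac12E_k$. Write $\dd=\dd(\M,\id)$. By H\"older's inequality and Lemmas~\ref{lem.JN} and~\ref{lem.gehring}, for each fixed $C=C(n,p)$ and $\delta_0$ small,
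\begin{equation}\label{moments}
\fint_{\frac12E_k}e^{C\dd}g\,dy\le cN_k^2,\qquad\fint_{\frac12E_k}\dd^2e^{C\dd}g\,dy\le c\delta^2N_k^2 .
\end{equation}
The first bound gives $\Phi_k\le cN_k$. It also shows that $Dv\in L^p(B_{1/4})$ and $\cA(\cdot,Dv)\in L^{p'}(B_{1/4})$. The second bound gives \eqref{scalar}, because $\bigl|\sqrt g-|V(Dv)|\bigr|\le c\,\dd\,e^{c\dd}\sqrt g$.

Let $h\in v+W^{1,p}_0(B_{1/4})$ be $p$-harmonic. We have $\bigl|\cA(y,\xi)-|\xi|^{p-2}\xi\bigr|\le\varrho|\xi|^{p-1}$ with $\varrho=c\,\dd\,e^{c\dd}$. Testing both equations with $v-h$ and using \eqref{mono}, we obtain
$$
\int_{B_{1/4}}|V(Dv)-V(Dh)|^2\,dy\le c\int_{B_{1/4}}\varrho|Dv|^{p-1}|Dv-Dh|\,dy .
$$
By \eqref{mono.2} and \eqref{moments}, the left-hand side is at most $c\delta^2N_k^2$. Furthermore $|\M_{k+1}-\id|\le c\delta$, so $|V(\M_{k+1}Dv)-V(Dv)|\le c\delta|Dv|^{p/2}$. Lemma~\ref{lem.decay}, applied to $B_{\rho/2}\subset B_{1/4}$, now gives $\Phi_{k+1}\le2^nc_0(2\rho)^\alpha\Phi_k+c\delta N_k$. By \eqref{rho}, this is \eqref{excess}.

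\medskip
\noindent\textbf{Step 2: Super-level sets.}
Apply Lemma~\ref{lem.exit} with $\lambda\ge\delta^{-2}\lambda_0$, and use Step 1 with $x=x_i$. By \eqref{exit}, $N_{k_0}\le\delta\sqrt\lambda$. Hence $N_{k_0+1}\le\rho^{-n/2}\delta\sqrt\lambda\le\sqrt\lambda$, so $k:=k_i\ge k_0+2$. Iterating \eqref{excess} from $k_0$, we find $\Phi_{k-2}\le c\delta\sqrt\lambda$.

The set $\frac12E_{k-2}$ contains $E_{k-1}$ and $8P_i$. Therefore \eqref{scalar} shows that $N_{k-1}$ and $N_k$ both differ from $m_{k-2}$ by at most $c\delta\sqrt\lambda$. Since $N_{k-1}\le\sqrt\lambda<N_k$, the same is true of $\sqrt\lambda$. Consequently, for some $c_2=c_2(n,p)$,
$$
\int_{8P_i}|\sqrt g-\sqrt\lambda|^2\dx\le c_2\delta^2\lambda|P_i|.
$$
Let $b=(128c_2)^{1/2}\delta$, which we may assume to be at most $\frac12$. Where $g>(1+b)^2\lambda$ we have $\sqrt g\le\frac2b(\sqrt g-\sqrt\lambda)$. By Chebyshev's inequality, $g>(1-b)^2\lambda$ on at least half of $P_i$. Thus
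$$
\int_{8P_i\cap\{g>(1+b)^2\lambda\}}g\dx\le\frac{\lambda|P_i|}{32}\le\frac14\int_{P_i\cap\{g>(1-b)^2\lambda\}}g\dx .
$$
Summing over $i$, we get $\phi_g(t_1,(1+b)^2\lambda)\le\frac14\phi_g(t_2,(1-b)^2\lambda)$.

\medskip
\noindent\textbf{Step 3: Conclusion.}
Put $T=\bigl(\frac{1+b}{1-b}\bigr)^2$. Since $b\le c\kappa_1/Q$, we have $T^{Q/p-1}\le2$ for small $\kappa_1=\kappa_1(n,p)$. Lemma~\ref{lem.level} gives
$$
\|g\|_{L^{Q/p}(B_{s_1})}\le c(n,p,Q)(s_2-s_1)^{-2n}\|g\|_{L^1(B_{s_2})}\qquad\text{for }\tfrac12\le s_1<s_2\le\tfrac34 .
$$
In particular $g\in L^{Q/p}(B_{2/3})$. Interpolate the $L^1$ norm between $L^{Q/p}$ and $L^{1/(2p)}$, use Young's inequality, and apply Lemma~\ref{lem.iter} on $[\frac12,\frac23]$.
\end{proof}

Let $q>1$ and $[\M]_{E_0}<\kappa/q$ with $\kappa=\kappa(n,p)$ small. We apply Proposition~\ref{prop.RH} with $Q=4pq$, and use H\"older's inequality and Lemma~\ref{lem.JN} on both sides. This gives
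\begin{equation}\label{RH.omega}
\left(\fint_{\frac12E}\bigl(\omega^{\frac1{p-1}}|\M Dv|\bigr)^{2q}\dx\right)^{\frac1{2q}}\le c(n,p,q)\fint_{\frac34E}\omega^{\frac1{p-1}}|\M Dv|\dx .
\end{equation}

\subsection{Comparison estimates}

\begin{lem}\label{lem.comp}
Let $E$ be adapted, $U=\frac12E$ and $\eps>0$. Let $v$ be the replacement of $u$ in $U$.
\begin{enumerate}[(a)]
\item If $u$ is a weak solution to \eqref{eq.G}, then
$$\fint_U|\M Du-\M Dv|^p\dx\le\eps\fint_U|\M Du|^p\dx+c_\eps\fint_U|\M G|^p\dx.$$
\item If $p>2-\frac1n$ and $u$ is a weak solution to \eqref{eq.mu} with $\mu\in L^\infty$, then
$$\fint_U\omega^{\frac1{p-1}}|\M Du-\M Dv|\dx\le\eps\fint_U\omega^{\frac1{p-1}}|\M Du|\dx+c_\eps\left(\frac{r(E)|\mu|(U)}{|E|}\right)^{\frac1{p-1}}.$$
\end{enumerate}
\end{lem}

\begin{proof}
Normalize $E$, and put $w=u-v$ and $W=|V(\M Du)-V(\M Dv)|^{2/p}$. All norms are taken on $U$.

(a) Testing with $w$ gives $\|W\|_p^p\le c\|\M G\|_p^{p-1}\|\M Dw\|_p$. The claim follows from \eqref{mono.1} and Young's inequality.

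(b) We adapt the argument of \cite{BG,BLY}. Since $\frac1{p-1}<\frac n{n-1}$, there are $s\in(1,p)$ and $\xi>1$ with $\frac{\xi s}{p-s}\le\frac n{n-1}$. Let
$$X=\int_Ue^{p'\dd(\M,\id)}|\M Dw|\dx .$$
This quantity is finite and dominates both $\|Dw\|_1$ and $\|\omega^{1/(p-1)}\M Dw\|_1$. We may assume $X>0$. Testing with $\operatorname{sign}(w)\bigl(X^{1-\xi}-(X+|w|)^{1-\xi}\bigr)$, we obtain
$$\int_U\frac{W^p}{(X+|w|)^\xi}\dx\le cX^{1-\xi}|\mu|(U).$$
By Sobolev's inequality $\|w\|_{n/(n-1)}\le cX$, so H\"older's inequality gives $\|W\|_s^p\le cX|\mu|(U)$.

Let $Y=\|\omega^{1/(p-1)}\M Du\|_1$. We integrate \eqref{mono.1} against $e^{p'\dd(\M,\id)}$. Since $s>1$ and $\frac p{2s}+\frac{2-p}2<1$, all powers of the weight can be absorbed by Lemma~\ref{lem.JN}, and we find
$$
X\le c\|W\|_s+c\chi_{\{p<2\}}\|W\|_s^{\frac p2}Y^{\frac{2-p}2}
\le c\bigl(X|\mu|(U)\bigr)^{\frac1p}+c\chi_{\{p<2\}}\bigl(X|\mu|(U)\bigr)^{\frac12}Y^{\frac{2-p}2}.
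$$
Young's inequality yields $X\le\eps Y+c_\eps|\mu|(U)^{1/(p-1)}$.
\end{proof}

\section{Proof of Theorems~\ref{theo.G} and~\ref{theo.mu}}

We normalize $E_0=B_1$ and take $\kappa$ so small that Proposition~\ref{prop.RH} with $Q=2q$ is available for Theorem~\ref{theo.G}, and \eqref{RH.omega} for Theorem~\ref{theo.mu}. In this section $c$ may depend also on $q$. We set
\begin{align*}
g&=|\M Du|^p,&f&=|\M G|^p,&\bar q&=q/p&&\text{for Theorem~\ref{theo.G},}\\
g&=\omega^{\frac1{p-1}}|\M Du|,&f&=\mathcal M_1^{\M}(\mu)^{\frac1{p-1}},&\bar q&=q&&\text{for Theorem~\ref{theo.mu}.}
\end{align*}
In both cases $\bar q>1$, and it suffices to prove
\begin{equation}\label{goal}
\int_{B_{1/2}}g^{\bar q}\dx\le c\left(\int_{B_{3/4}}g\dx\right)^{\bar q}+c\int_{B_{3/4}}f^{\bar q}\dx .
\end{equation}

\subsection{Covering argument}
Let $P_i$ be given by Lemma~\ref{lem.exit}, and let $\tau\in(0,1)$. For Theorem~\ref{theo.G} we call $i$ \emph{bad} if $\fint_{P_i^*}f\dx>\tau\lambda$. For Theorem~\ref{theo.mu} we call $i$ \emph{bad} if $f>\tau\lambda$ everywhere in $P_i$. In the first case we apply \eqref{weak11} to $f\chi_{B_{3/4}\cap\{f>\tau\lambda/2\}}$, and in the second we use that the $P_i$ are disjoint. In both cases
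\begin{equation}\label{bad}
\sum_{i\text{ bad}}\int_{8P_i}g\dx\le c\lambda\sum_{i\text{ bad}}|P_i|\le\frac c\tau\,\phi_f\Bigl(\frac34,\frac{\tau\lambda}2\Bigr).
\end{equation}

We claim that for each $\eps\in(0,1)$ there is $\tau=\tau(n,p,\eps)$ with the following property. If $i$ is not bad, there is $g_i\ge0$ such that
\begin{equation}\label{good}
\fint_{8P_i}(g-g_i)_+\dx\le c\eps\lambda,\qquad\fint_{8P_i}g_i^{2\bar q}\dx\le c\lambda^{2\bar q}.
\end{equation}

For Theorem~\ref{theo.G}, let $v$ be the replacement of $u$ in $16P_i$, and put $g_i=2^p|\M Dv|^p$. The averages of $g$ and $f$ on $16P_i$ are at most $c\lambda$ and $c\tau\lambda$. Lemma~\ref{lem.comp}(a) with $E=32P_i$ gives the first inequality in \eqref{good} for small $\tau$. Minimality gives $\fint_{16P_i}g_i\dx\le c\lambda$, so Proposition~\ref{prop.RH} with $E=16P_i$ gives the second.

For Theorem~\ref{theo.mu}, the adapted ellipsoid $E=32P_i$ contains a point where $f\le\tau\lambda$. Hence $r(E)|\mu|(E)\le(\tau\lambda)^{p-1}|E|$. By Definition~\ref{defi.sol} we can choose $j$ so large that
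$$
\fint_{16P_i}\omega^{\frac1{p-1}}|\M Du-\M Du_j|\dx\le\eps\lambda,\qquad r(E)|\mu_j|(16P_i)\le2(\tau\lambda)^{p-1}|E|.
$$
Let $v$ be the replacement of $u_j$ in $16P_i$, and put $g_i=\omega^{1/(p-1)}|\M Dv|$. For small $\tau$, Lemma~\ref{lem.comp}(b) gives $\fint_{16P_i}|g-g_i|\dx\le c\eps\lambda$. In particular $\fint_{16P_i}g_i\dx\le c\lambda$, and \eqref{RH.omega} completes the proof of \eqref{good}.

\subsection{Estimates on super-level sets}
Let $T\ge1$. At a point where $g>T\lambda$, either $g\le2(g-g_i)_+$ or $g_i>g/2>T\lambda/2$. So if $i$ is not bad, \eqref{good} implies
$$
\int_{8P_i\cap\{g>T\lambda\}}g\dx\le c(\eps+T^{1-2\bar q})\lambda|P_i| .
$$
By \eqref{exit}, $\lambda|P_i|\le2\int_{P_i\cap\{g>\lambda/2\}}g\dx$. Summing over $i$ and adding \eqref{bad}, we obtain for $\lambda\ge\lambda_0$
$$
\phi_g(t_1,T\lambda)\le c(\eps+T^{1-2\bar q})\,\phi_g\Bigl(t_2,\frac\lambda2\Bigr)+\frac c\tau\,\phi_f\Bigl(\frac34,\frac{\tau\lambda}2\Bigr).
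$$
Choose $T$ large and then $\eps$ small, so that $c(\eps+T^{1-2\bar q})(2T)^{\bar q-1}\le\frac12$. This fixes $\tau$. Since
$$(\bar q-1)\int_0^\infty\lambda^{\bar q-2}\phi_f\Bigl(\frac34,\lambda\Bigr)\,d\lambda=\int_{B_{3/4}}f^{\bar q}\dx,$$
Lemma~\ref{lem.level} gives \eqref{goal}. Both theorems are proved.\qed

\begin{rem}\label{rem.exist}
\normalfont
For $p>2-\frac1n$ and small $\delta_0$, the scheme of \cite{BG} produces a SOLA with zero boundary values in any open set $U\subset\frac12E_0$. Let $\mu_j$ be mollifications of $\mu$, and let $u_j\in W_0(U)$ be the corresponding minimizers. Testing with truncations gives $\int_{\{|u_j|<k\}}|\M Du_j|^p\dx\le k|\mu|(U)$. For $1<p_1<\min\{p,n\}$, Lemma~\ref{lem.JN} and Sobolev's inequality yield $|\{|u_j|>k\}|\le Ck^{-m}$ with $m=p_1^*/p'$. If $p_1$ is close to $\min\{p,n\}$, then $m>\max\{p-1,\frac1{p-1}\}$. Hence
$$|\{|\M Du_j|>\lambda\}|\le C\inf_{k>0}(k\lambda^{-p}+k^{-m})\le C\lambda^{-\frac{pm}{m+1}},\qquad\frac{pm}{m+1}>\max\{1,p-1\},$$
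and a subsequence of $u_j$ converges in $L^1$. Testing the difference of two equations with a truncation of $u_i-u_j$ gives $\int_{\{|u_i-u_j|<\eps\}}|V(\M Du_i)-V(\M Du_j)|^2\dx\le c\eps|\mu|(U)$. So the gradients converge in measure. By Lemma~\ref{lem.JN} and Vitali's theorem, $\omega^{1/(p-1)}\M Du_j$ and $\cA(x,Du_j)$ converge in $L^1$.
\end{rem}

\section{Proof of Corollary~\ref{coro}}

\subsection{Small oscillation on all ellipsoids}
Let $\delta=\kappa'/q$, and choose $\M_E$ as in \eqref{ME} for every ellipsoid $E\subset\Omega$. We only have to find an adapted ellipsoid with a given center. Let $m(E)$ be the distance between $\hat\M_E$ and the shape of $E$. In coordinates where $E=B_1$, put
$$E'=\tfrac13(\hat\M_E)^{\theta}B_1,\qquad\theta=\frac1{\max\{1,m(E)\}}.$$
Then $E'\subset E$ and $|E'|=3^{-n}|E|$, so $\dd(\M_{E'},\M_E)\le c\delta$. Therefore
$$m(E')\le(m(E)-1)_++c\delta\le(m(E)-1)_++\tfrac12 .$$
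Starting from a ball, after finitely many steps we reach a concentric ellipsoid with $m\le\frac12$. It is adapted.

For a nonzero polynomial $P$ of degree at most $m$, one has $\fint_{B_1}\log\bigl(\sup_{B_1}|P|/|P|\bigr)\dx\le c(n,m)$; see \cite{RS}. By affine invariance the same bound holds on every ellipsoid $E$. For the weight in (a), take $\A^2=\sum_j(\sup_E|P_j|)^{2\eps_j}\A_j$. Then $\dd(\M,\A)\le\sum_j|\eps_j|\log\bigl(\sup_E|P_j|/|P_j|\bigr)$ on $E$, and so $\osc(\M;E)\le c(n,m)\sum_j|\eps_j|$.

\subsection{The linearized Monge-Amp\`ere operator}
We use the following consequence of the regularity theory for $\phi$. If $x_j\to x_0\in\Omega$ and $h_j\downarrow0$, there are linear maps $T_j$ such that, along a subsequence,
\begin{equation}\label{blowup}
\phi_j(y):=\frac{\phi(x_j+T_jy)-\phi(x_j)-D\phi(x_j)\cdot T_jy}{h_j}\longrightarrow|y|^2\quad\text{in }W^{2,m}_{\rm loc}(\R^n)\text{ for all }m<\infty,
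\end{equation}
and $\det D^2\phi_j\to2^n$ locally uniformly. Indeed, normalize the section of $\phi$ at $x_j$ of height $h_j$. By the standard estimates for sections \cite[Chapter 4]{F} and the continuity of $f$, a subsequence converges locally uniformly to an entire convex function with constant positive Monge-Amp\`ere density. This function is quadratic by the J\"orgens-Calabi-Pogorelov theorem, and a linear change makes it $|y|^2$. Caffarelli's estimate \cite{C} bounds $\phi_j$ in $W^{2,m}_{\rm loc}$ for each $m$ and large $j$, and the convergence is strong in $W^{2,1}_{\rm loc}$ by \cite{DF}.

In the variable $y$, the weight is $\M_j=\bigl(h_j^{-1}f\,(D^2\phi_j)^{-1}\bigr)^{1/2}$. By \eqref{blowup}, $\dd(\M_j,t_j\id)\to0$ in $L^1_{\rm loc}$ for suitable $t_j>0$. Taking $x_j=x_0$, we see that $x_0+T_jB_1$ is adapted for large $j$. These ellipsoids shrink to $x_0$ by strict convexity.

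It remains to show that $\osc(\M;E_j)\to0$ for every sequence of adapted ellipsoids $E_j$ shrinking to $x_0$. Let $x_j$ be the center of $E_j$, and choose $h_j$ so that $\sup_{E_j}\phi_j=1$. In the variable $y$, the largest semi-axis of $E_j$ then tends to $1$. Let $b_j$ be the smallest semi-axis. Since $E_j$ is adapted, the condition number of $D^2\phi_j$ is at least $cb_j^{-2}$ on half of $E_j$. The determinant is bounded below, so $|D^2\phi_j|\ge cb_j^{-2/n}$ on a set of measure at least $cb_j^n$. By \eqref{blowup} with $m>n^2/2$, the numbers $b_j$ stay away from zero. Hence $\fint_{E_j}\dd(\M_j,t_j\id)\,dy\to0$ along the subsequence. As this applies to every subsequence, the claim follows.

\subsection{Bounded condition number}
Let $\delta=\kappa'/(q\log(e\Lambda))\le1$, and choose $\M_B$ as in \eqref{ME} for the balls in the hypothesis. Adapted ellipsoids and the matrices $\M_B$ have axis ratio at most $e^2\Lambda$.

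Let $E$ be an ellipsoid with axis ratio at most $e^2\Lambda$, smallest semi-axis $b$ and largest semi-axis $a$. Let $B$ be the concentric ball of radius $2a$, and suppose that $B\subset\Omega$ and $2a\le R_0$. Cover $E$ by balls $B^i$ of radius $b$, centered in $E$, with $\sum_i|B^i|\le c|E|$. Each $B^i$ is linked to $B$ by at most $c\log(e\Lambda)$ doublings, and each doubling moves the matrix by at most $c\delta$. Thus
$$
\fint_E\dd(\M,\M_B)\dx\le c\delta\log(e\Lambda)=\frac{c\kappa'}q .
$$
For small $\kappa'$ this bounds the oscillation on adapted ellipsoids by $\kappa/(2q)$. It also shows that $E$ is adapted if its shape is $\hat\M_B$.

If $B_{2R}\Subset\Omega$ and $R\le R_0$, each point of $B_R$ is therefore the center of an admissible $E_0$ with largest semi-axis $R/4$. The halves of at most $c(n,\Lambda)$ of them cover $B_R$. Since $\omega\le|\M|\le\Lambda\omega$ and $\mathcal M_1^{\M}(\mu)\le c(n,\Lambda)\mathcal M_1(\mu)$, the estimates on balls follow.\qed

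\medskip
We also justify the inequality $\osc(\M;B)\le\Lambda[\log\M]_{\rm BMO}$ from the introduction. The set of symmetric $H$ for which $e^H$ satisfies \eqref{cond} is convex. Along a segment $H_t$ in this set, $|\frac d{dt}e^{H_t}|\le|e^{H_t}||\dot H_t|$ and $|e^{H_t}\xi|\ge\Lambda^{-1}|e^{H_t}||\xi|$. Hence
\begin{equation}\label{d.log}
\dd(e^{H_0},e^{H_1})\le\Lambda|H_0-H_1|,
\end{equation}
and we apply this with $H_0=\log\M(x)$ and $H_1=\fint_B\log\M\dx$.

\section{Proof of Theorem~\ref{theo.ex}}

We write $x=(x',z)\in\R^{n-1}\times\R$. Both examples rely on the following fact. If $H$ is even in $z$ and locally Lipschitz on $\{z\ne0\}$, with $|DH|\le\delta/|z|$, then for each ball $B$ there is a value $\bar H$ of $H$ with
\begin{equation}\label{bmo}
\fint_B|H-\bar H|\dx\le c(n)\delta .
\end{equation}
To see this, let $B=B_R(x_0',z_0)$ with $z_0\ge0$, and take $\bar H=H(x_0',z_0+2R)$. Integrating along a vertical and a horizontal segment gives $|H(x)-\bar H|\le\delta+\delta\log\frac{z_0+2R}{|z|}$ in $B$.

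\subsection{Proof of (a)}

\noindent\textbf{Step 1: The weight.}
Fix $K\ge4$ and $\delta>0$. Let $\zeta\in C_c^\infty((-2,2))$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$, and put $R=2\sqrt n$. For $0<\eta<\frac1{2K}$ define
$$
\chi(z)=\min\left\{1,\frac{\log^+(1/(K|z|))}{\log(1/(2K\eta))}\right\},\qquad
\tilde\chi(x)=\min\left\{1,\Bigl(1-\frac{\delta\log(|x|/R)}{\log(1/\eta)}\Bigr)_+\right\},
$$
$$
\M(x)=K^{\frac1p\zeta(Kx_1)\zeta(|x|/R)\chi(z)}\diag\bigl(1,\dots,1,\eta^{\tilde\chi(x)}\bigr).
$$
Then $\log\M$ is Lipschitz, compactly supported and even in $z$. Since $s\log^+(1/s)\le1$, we have
$$K\chi(z)+|\chi'(z)|\le\frac2{|z|\log(1/(2K\eta))}.$$
So for $\eta$ small, $|D\log\M|\le2\delta/|z|$, and $[\log\M]_{\rm BMO}\le c\delta$ by \eqref{bmo}.

\medskip
\noindent\textbf{Step 2: The solution.}
In the variable $y=(x',z/\eta)$, the weight on $(-2,2)^n$ equals $a(y_1)^{1/p}\id$, where $a=K^{\zeta(Ky_1)}$. Write $y=(y_1,y'')$. Fix a nonzero $\beta\in C_c^\infty((0,1))$ with $\beta\ge0$, and put
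$$
u=\zeta(y_1)\int_{|y''|}^\infty\beta^{\frac1{p-1}}\,dt,\qquad P(y'')=-\beta(|y''|)\frac{y''}{|y''|},\qquad\psi(y_1)=\zeta(y_1)\int_{-\infty}^{y_1}(a-1)\,dt .
$$
Note that $|\psi|\le4$. The field $Z=(-\psi\dv P,\psi'P)$ is divergence free. So $u$ solves \eqref{eq.G} if $G$ is defined by $\cA(y,G)=F:=a|Du|^{p-2}Du-Z$.

For $|y_1|\le1$ we have $\psi'=a-1$, and hence $F=(\psi\dv P,P)$. For $|y_1|\ge1$ we have $a=1$ and $|\psi'|\le c$. Thus $F$ is supported in $(-2,2)^n$, and $|\M G|^{p-1}\le|F|\le c$ with $c$ independent of $K$. On the other hand, $|\M Du|^p=K\beta^{p'}$ for $|y_1|\le1/K$. We conclude that
\begin{equation}\label{ratio}
\int|\M Du|^q\dx\ge c(n,p,q)K^{\frac qp-1}\int|\M G|^q\dx,\qquad\int|\M Du|^p\dx\le\int|\M G|^p\dx,
\end{equation}
where the second inequality follows by testing with $u$.

\medskip
\noindent\textbf{Step 3: Gluing.}
Carry out Steps 1 and 2 with $K_j=4^j$ and $\delta_j=2^{-j}\delta$. Translate and dilate, so that the functions $\log\M_j$, $u_j$, $G_j$ are supported in disjoint balls converging to the origin. Put $\log\M=\sum_j\log\M_j$. This series of uniformly continuous functions converges in BMO. Hence $\log\M\in\mathrm{VMO}$ and $[\log\M]_{\rm BMO}\le c\delta$. In particular $\M^{\pm1}\in L^t_{\rm loc}$ for all finite $t$.

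Given $q>p$, multiply $(u_j,G_j)$ by constants so that $\int|\M G_j|^q\dx=K_j^{1-q/p}$. Then $G=\sum_jG_j$ satisfies $\M G\in L^q$. By \eqref{ratio}, $u=\sum_ju_j$ is a weak solution to \eqref{eq.G}, and $\int|\M Du_j|^q\dx\ge c$ for all $j$. So $\M Du$ is not in $L^q$ near the origin.\qed

\subsection{Proof of (b)}
Let $\gamma=n/q$, $L=\frac14\log\Lambda\ge1$ and $\eta=e^{-2L}$. Write $r=|x'|$, $e_r=x'/r$, $\cos\theta=x_1/r$ and $t=\log(r/|z|)$. A dot denotes $d/dt$. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Define
$$
\log\psi=-\gamma\log|z|-\gamma\int_0^t\chi(\tau/L)\,d\tau,\qquad u=x_1\psi .
$$
Then $\psi=|z|^{-\gamma}$ for $t\le0$, and $\psi$ is a multiple of $r^{-\gamma}$ for $t\ge L$. So $\psi$ is positive, smooth away from the origin, and homogeneous of degree $-\gamma$. Put
$$
s=1+r\partial_r\log\psi=1-\gamma\chi(t/L),\qquad\ell=z\partial_z\log\psi=-\gamma\bigl(1-\chi(t/L)\bigr),
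$$
and define $b=b(t)$ by
\begin{equation}\label{b}
(n-2)b=(n-2)s+(p-1)s(s-1)+\dot s+\eta^2e^{2t}\bigl((p-1)\ell^2-\ell-\dot\ell\bigr).
\end{equation}
Let $\Pi$ be the orthogonal projection onto the complement of $e_r$ and $e_n$, and set
$$
\A=e_r\otimes e_r+b\,\Pi+\eta^2e_n\otimes e_n,\qquad J=(s^2+\eta^2e^{2t}\ell^2)\cos^2\theta+b\sin^2\theta .
$$
Then $\A Du\cdot Du=\psi^2J$. The function $\cos\theta$ is a spherical harmonic on $S^{n-2}$ with eigenvalue $n-2$. Therefore
$$
\dv(\psi^{p-2}\A Du)=\cos\theta\left[r^{2-n}\partial_r(r^{n-2}\psi^{p-1}s)-(n-2)\frac{b\,\psi^{p-1}}r+\eta^2r\,\partial_z\Bigl(\frac{\psi^{p-1}\ell}z\Bigr)\right],
$$
which vanishes by \eqref{b}. The field $\psi^{p-2}\A Du$ is smooth away from the origin, because $b-1$ is a constant multiple of $r^2/z^2$ near the $z$-axis. It is homogeneous of degree $-\gamma(p-1)>1-n$ when $q_0$ is large. So it is divergence free in $\R^n$.

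Since $\ell=0$ for $t\ge L$ and $\eta^2e^{2t}\le1/L$ for $t\le L$, the functions $w=b-1$ and $w=J-1$ satisfy $|w|\le c\gamma$ and
\begin{equation}\label{w}
\begin{aligned}
|\dot w|\le\frac{c\gamma}L,\qquad|w|+|\partial_\theta w|&\le\frac{c\gamma(1+t)}L&&\text{for }t\ge0,\\
|w|+|\dot w|+|\partial_\theta w|&\le c\gamma e^{2t-4L}&&\text{for }t\le0 .
\end{aligned}
\end{equation}
For large $q_0$ we thus have $b,J\in[\frac12,2]$, and we may define
$$\M=J^{\frac{2-p}{2p}}\A^{\frac12}.$$
Then $\cA(x,Du)=\psi^{p-2}\A Du$ and $|\M Du|=\psi J^{1/p}$. The latter is comparable to $|x|^{-n/q}$. Taking $q_0>p$, we see that $u$ is a weak solution to \eqref{hom} and that $\M Du\notin L^q_{\rm loc}$. The weight and its inverse are bounded, and its condition number is at most $ce^{2L}\le\Lambda$ for large $\Lambda_0$.

Finally, $\M=\mathbb De^H$, where
$$\mathbb D=\diag(1,\dots,1,\eta),\qquad H=\tfrac{2-p}{2p}(\log J)\id+\tfrac12(\log b)\,\Pi .$$
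The function $H$ is bounded by $c$, is even in $z$, and commutes with $\mathbb D$. We have $|Dt|\le\frac1r+\frac1{|z|}$ and $|D\Pi|+|D\theta|\le\frac cr$, and $r=e^t|z|$. Hence \eqref{w} gives
$$|DH|\le\frac{c\gamma}{L|z|}.$$
By \eqref{bmo}, $[\log\M]_{\rm BMO}=[H]_{\rm BMO}\le c\gamma/L$. By \eqref{d.log}, $\dd(\M,\mathbb De^{\bar H})=\dd(e^H,e^{\bar H})\le c|H-\bar H|$, so also $\osc(\M;B)\le c\gamma/L$ for every ball $B$. Since $\gamma/L=4n/(q\log\Lambda)$, the proof is complete.\qed

\end{document}
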